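\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\sq}{\mathrm{sq}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fp}{\mathfrak p}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}

\begin{document}

\title{Expansions and the regularity of products of monomial ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the regularity of a product of monomial ideals is bounded in terms of the regularities of the factors alone. For two factors we determine the best possible bound up to an absolute constant. In particular, the largest regularity of the square of a monomial ideal of regularity $r$ has order $4^r/\sqrt r$. The method also proves a conjecture of Kim and Lew on tolerance complexes for tolerance one, and asymptotically for every tolerance.
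\end{abstract}

\maketitle

\section*{Introduction}
This paper is about the regularity of products of monomial ideals. For sums and intersections the situation is simple. By results of Kalai and Meshulam \cite{KM} and Herzog \cite{H}, proper monomial ideals satisfy
\[
\reg(I+J)\leq \reg I+\reg J-1,\qquad \reg(I\cap J)\leq\reg I+\reg J.
\]
Products behave differently. Smith and Swanson \cite{SS} raised the question whether $\reg I^s\leq s\reg I$ for every monomial ideal. Terai and Sturmfels answered it with ideals of regularity $3$ whose square has regularity $7$; see \cite{St,CH}. Another example, due to Conca and Herzog \cite{CH}, is
\[
I=(x_1^2x_2,\ x_1x_2x_3,\ x_2x_3x_4,\ x_3x_4^2),\qquad J=(x_2,x_3),
\]
where $\reg I=3$, $\reg J=1$ and $\reg IJ=5$. For edge ideals one has $\reg I^2\leq\reg I+2$, by Banerjee and Nevo \cite{BN}. The general upper bounds in \cite{SS,HHT}, however, depend on the number of variables or on the least common multiple of the generators.

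These results leave open whether the failure of $\reg IJ\leq\reg I+\reg J$ can be controlled at all. Fix a field $K$ and set
\[
\rho(a,b)=\sup\{\reg IJ:\ \reg I\leq a,\ \reg J\leq b\},
\]
where $I$ and $J$ run over the nonzero proper monomial ideals in all polynomial rings over $K$. Is $\rho(a,b)$ finite, and if so, how does it grow? To our knowledge neither finiteness nor superlinear growth was known. We show that for $a\geq b$
\[
\frac16\binom{a+b-1}{b+1}<\rho(a,b)<\binom{a+b+2}{b+1}.
\]
For $a\geq2$ the two sides differ by a bounded factor. We also find the asymptotic value of $\rho(a,b)$ for each fixed $b$, and the exact value
\[
\rho(a,1)=\lfloor (a+1)^2/4\rfloor+1,
\]
so that the example of Conca and Herzog is extremal. For powers we prove that $\reg I\leq r$ implies $\reg I^s<\binom{rs+1}{r}$. For $s=2$ this is sharp up to a factor $16$, even for ideals with linear quotients.

Our first tool is the expansion functor of Bayati and Herzog \cite{BH}. It preserves regularity and, unlike polarization, it commutes with products. In the first section we use it to reduce the problem to squarefree monomials. Our basic step resembles one in \cite{BH}: an exact functor is applied to a free resolution, and the regularity is read off from the resulting acyclic complex, although its terms are not free. In Section~2 we iterate this step with a second exact functor, which comes from \cite{H}. Each iteration produces a pair of sets, and these pairs form a skew Bollob\'as system. This is what removes the dependence on the number of variables. In Section~3 we sharpen the estimate by factoring a resolution through a smaller complex.

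The last section contains the results on products and an application to a conjecture of Kim and Lew \cite{KL} on the Leray numbers of $t$-tolerance complexes of $d$-Leray complexes. They proved it for $d=1$, and for $2$-collapsible complexes when $t=1$. According to \cite{Se}, the case $t=1$, $d=3$ was open even for $3$-collapsible complexes. We prove the conjecture for $t=1$ and all $d$, and asymptotically in $d$ for every $t$. We do not obtain the exact conjectured bound for $t\geq2$, nor the exact value of $\rho(a,b)$ for $b\geq2$.

\section{Expansions and the pointwise product}
Here we pass from arbitrary monomial ideals to squarefree ones and introduce the exact functor that is used in the sequel.

Let $V$ be a finite set and $S=K[x_v:v\in V]$. All $S$-modules are finitely generated and $\mathbb N^V$-graded, and all maps preserve multidegrees. For $U\subseteq V$ we put $x_U=\prod_{v\in U}x_v$, and $M_U$ is the component of $M$ in the degree of $x_U$. We set $\reg 0=-\infty$. Splitting long exact sequences into short ones gives
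\begin{align}
\reg M&\leq\max_i\{\reg C_i-i\}&&\text{if } 0\to C_p\to\cdots\to C_0\to M\to0 \text{ is exact},\label{left}\\
\reg M&\leq\max_i\{\reg C^i+i\}&&\text{if } 0\to M\to C^0\to\cdots\to C^p\to0 \text{ is exact}.\label{right}
\end{align}

Let $F$ be the minimal multigraded free resolution of a monomial ideal $L$, and let $u$ be a monomial. By the restriction lemma \cite[Lemma 4.4]{HHZ}, the basis elements of $F$ whose degree divides $u$ span the minimal free resolution of the ideal generated by those generators of $L$ which divide $u$. Let $L^{\sq}$ be the ideal generated by the squarefree monomials in $L$. Then $L$ and $L^{\sq}$ have the same Betti numbers in squarefree degrees, and $\reg L^{\sq}\leq\reg L$.

Fix $m\geq1$. The \emph{expansion} $L^*$ of $L$ is obtained by replacing each generator $x^{\mathbf a}$ by the ideal $\prod_v(x_{v1},\ldots,x_{vm})^{a_v}$ in new variables $x_{vj}$. We need three facts from \cite{BH}.
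\begin{enumerate}
\item[(E1)] $(IJ)^*=I^*J^*$ \cite[Lemma 1.1]{BH}.
\item[(E2)] $\reg L^*=\reg L$ \cite[Theorem 4.2]{BH}.
\item[(E3)] If $\beta_{i,\mathbf a}(L)\neq0$, then $\beta_{i,\deg u}(L^*)\neq0$ for every minimal generator $u$ of $(x^{\mathbf a})^*$. Indeed, by \cite[Theorem 3.8]{BH} the minimal resolution of $L^*$ is the total complex of a double complex whose $i$-th column has the minimal resolution of $(x^{\mathbf a})^*$ as a summand.
\end{enumerate}

\begin{Proposition}\label{reduction}
Let $I_1,\ldots,I_s$ be nonzero proper monomial ideals. For $m\gg0$ the squarefree ideals $I_j'=(I_j^*)^{\sq}$ are nonzero and satisfy
\[
\reg I_j'\leq\reg I_j,\qquad \reg (I_1\cdots I_s)\leq\reg\,(I_1'\cdots I_s')^{\sq}.
\]
\end{Proposition}
\begin{proof}
The first inequality follows from (E2). Let $L=I_1\cdots I_s$ and choose $\beta_{i,\mathbf a}(L)\neq0$ with $|\mathbf a|-i=\reg L$. For large $m$ all $I_j'$ are nonzero, and $(x^{\mathbf a})^*$ has a squarefree minimal generator, which has degree $|\mathbf a|$. Thus $\reg L\leq\reg (L^*)^{\sq}$ by (E3). By (E1) we have $(L^*)^{\sq}=(I_1'\cdots I_s')^{\sq}$.
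\end{proof}

Call a family $\cU$ of subsets of $V$ \emph{convex} if it contains every set lying between two of its members. Let $K[\cU]$ be the module spanned by the monomials whose support belongs to $\cU$, where products with support outside $\cU$ are zero. It is a quotient of two squarefree monomial ideals. A subfamily which is closed upwards in $\cU$ gives a submodule.

The \emph{pointwise product} of two modules is
\[
M\odot N=\bigoplus_{\mathbf a}M_{\mathbf a}\otimes_KN_{\mathbf a},
\]
with each variable acting on both factors. It is exact in $M$ and in $N$, and
\[
K[\cU]\odot K[\cU']=K[\cU\cap\cU'].
\]
In particular, $(x_A)\odot(x_B)=(x_{A\cup B})$. On free resolutions this operation is the generalized Taylor complex of \cite{H}.

From now on, free $S$-modules are direct sums of ideals $(x_A)$. A basis element $e$ of a complex of such modules has a support $\alpha(e)\subseteq V$ and a homological degree $h(e)$. We call $|\alpha(e)|-h(e)$ its \emph{weight}. The regularity of $K[\cU]$ is the largest weight in its minimal free resolution. By the K\"unneth formula, applied in each multidegree, the pointwise product of free resolutions of $M$ and $N$ is a free resolution of $M\odot N$. Hence, as in \cite{H,KM},
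\begin{equation}\label{additive}
\reg K[\cU\cap\cU']\leq\reg K[\cU]+\reg K[\cU'].
\end{equation}

\section{The strata of a squarefree monomial ideal}
In this section and the next, $I\subseteq S$ is a nonzero proper squarefree monomial ideal with $\reg I\leq r$, and $F$ is its minimal free resolution. We are going to cut $S$ into pieces whose regularity does not depend on $|V|$.

The supports of the minimal generators of $I$ are called \emph{edges}. They have at most $r$ elements, and each $\alpha(e)$ contains an edge. A set $B\subseteq V$ \emph{covers} $U$ if it meets every edge contained in $U$. Let $I_B$ be generated by the edges disjoint from $B$. Thus $B$ covers $U$ if and only if $x_U\notin I_B$. We write $F|_U$ for the subcomplex of $F$ spanned by the $e$ with $\alpha(e)\subseteq U$. Then $F|_{V\setminus B}$ resolves $I_B$. For a family $\cB$ of sets we put
\[
Q_{\cB}=S\Big/\sum_{B\in\cB}I_B .
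\]
This module is nonzero in degree $U$ exactly when all members of $\cB$ cover $U$.

Let $\cC_t(U)$ be the family of sets with at most $t$ elements which cover $U$. It decreases when $U$ increases. Therefore the nonempty fibres of $U\mapsto\cC_t(U)$ are convex. We call them the \emph{$t$-strata} of $I$.

We need some preparation from extremal set theory. An \emph{$(r,t)$-system} is a sequence of pairs of sets $(E_k,B_k)$, $k=1,\ldots,m$, with
\[
|E_k|=r,\quad |B_k|\leq t,\quad E_k\cap B_k=\emptyset,\quad E_j\cap B_k\neq\emptyset\ \text{ for } j<k.
\]
The skew Bollob\'as theorem of Frankl \cite{F} and Kalai \cite{Ka} says that $m\leq\binom{r+t}{r}$. The next lemma is not new. Its proof is Tuza's argument \cite{T}; for skew systems see also \cite{FWF}.

\begin{Lemma}\label{union}
Every $(r,t)$-system satisfies $|E_1\cup\cdots\cup E_m|\leq\binom{r+t+1}{r}-1$.
\end{Lemma}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. After passing to a minimal subsequence with the same union, each $E_k$ has an element $z_k$ lying in no other $E_j$. There are at most $\binom{r+t}{r}$ of these elements.

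Put $O_k=E_k\setminus\{z_k\}$, and keep one index for each distinct set $O_k$. For kept indices $j<k$ with $z_j\in B_k$, replace $z_j$ in $B_k$ by an element of $O_j\setminus O_k$. No $z_l$ lies in any $O_j$, so the sets $O_k$ and the modified sets $B_k$ form an $(r-1,t)$-system. Hence the union of the $E_k$ has at most $\binom{r+t}{r}+\binom{r+t}{r-1}-1$ elements.
\end{proof}

\begin{Theorem}\label{strata}
Every $t$-stratum $\cU$ of $I$ satisfies $\reg K[\cU]\leq\binom{r+t+1}{r}-1$.
\end{Theorem}
\begin{proof}
For families $\cP,\cC$ of sets with at most $t$ elements and for $U\subseteq V$, consider
\[
N=\Big((x_U)\cap\bigcap_{B\in\cP}I_B\Big)\odot Q_{\cC}.
\]
The module $K[\cU]$ has this form with $U=\emptyset$. Suppose that $N\neq0$. Remove one set $B$ from $\cP$ or from $\cC$, and let $N'(U')$ be the module attached to the new families and a set $U'$. We claim that one of the following holds:
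\begin{enumerate}
\item[(a)] $\reg N\leq\reg N'(U)$;
\item[(b)] $B$ covers $U$, and $\reg N\leq\reg N'(U\cup\alpha(e))-h(e)$ for some basis element $e$ of $F$ with $\alpha(e)\cap B=\emptyset$.
\end{enumerate}
Apply the exact functor $-\odot N'(U)$ to $F|_{V\setminus B}$. We get an acyclic complex whose terms are sums of the modules $N'(U\cup\alpha(e))$. So by \eqref{left},
\begin{equation}\label{step}
\reg (I_B\odot N'(U))\leq\max\{\reg N'(U\cup\alpha(e))-h(e):\ \alpha(e)\cap B=\emptyset\}.
\end{equation}

Let $B$ be taken from $\cP$, so that $N=I_B\odot N'(U)$. If $B$ does not cover $U$, then $x_U\in I_B$ and $N=N'(U)$. Otherwise \eqref{step} gives (b). Now let $B$ be taken from $\cC$. Then $B$ covers $U$, because $N\neq0$. The exact sequence
\[
0\to I_B\odot N'(U)\to N'(U)\to N\to0
\]
together with \eqref{step} gives (a) or (b). This proves the claim.

In both cases the module on the right-hand side is nonzero. So we may start with $K[\cU]$ and repeat the step until both families are empty. Let $(B_k,e_k)$, $k=1,\ldots,m$, be the data of the steps of type (b), and put $U_k=\alpha(e_1)\cup\cdots\cup\alpha(e_k)$ and $U_0=\emptyset$. The final module is $(x_{U_m})$. Since all weights in $F$ are at most $r$,
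\[
\reg K[\cU]\leq|U_m|-\sum_kh(e_k)\leq\sum_k\big(r-|\alpha(e_k)\cap U_{k-1}|\big).
\]

Choose an edge in $\alpha(e_k)$ and enlarge it to a set $E_k$ of size $r$ by adding elements which lie neither in $V$ nor in any other $E_j$. As $B_k$ covers $U_{k-1}$ and misses $\alpha(e_k)$, the pairs $(E_k,B_k)$ form an $(r,t)$-system. Moreover,
\[
E_k\cap(E_1\cup\cdots\cup E_{k-1})\subseteq\alpha(e_k)\cap U_{k-1}.
\]
Thus the last sum is at most $|E_1\cup\cdots\cup E_m|$, and Lemma~\ref{union} applies.
\end{proof}

\section{A smaller complex for the strata}
For fixed $t$ the bound of Theorem~\ref{strata} has the right order in $r$, but not the right leading coefficient. We improve it by means of the following observation.

\begin{Lemma}\label{factor}
Let $G\to G'\to N$ be maps of complexes, where $G$ and $G'$ are bounded complexes of free modules and $N$ is a module in homological degree $0$. If the composition is a quasi-isomorphism, then $\reg N$ is at most the largest weight in $G'$.
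\end{Lemma}
\begin{proof}
Up to homotopy, $G'\to N$ lifts to a map $G'\to G$. The resulting endomorphism of $G$ is a quasi-isomorphism, hence a homotopy equivalence. So $\Tor^S(N,K)=H(G\otimes_S K)$ is a direct summand of $H(G'\otimes_S K)$.
\end{proof}

For $\emptyset\neq A\subseteq V$, let $X^A$ be the quotient of $F$ by the subcomplex spanned by the $e$ with $A\not\subseteq\alpha(e)$. It is a complex of free modules, whose basis consists of the $e$ with $A\subseteq\alpha(e)$. We put
\[
N^A=H_0(X^A)=I\Big/\sum_{v\in A}I_{\{v\}}.
\]

\begin{Proposition}\label{vertices}
One has $\reg N^A\leq|A|\,(r+1-|A|)$.
\end{Proposition}
\begin{proof}
The complex $X^{\{v\}}=F/F|_{V\setminus\{v\}}$ resolves $I/I_{\{v\}}$. Hence $\bigodot_{v\in A}X^{\{v\}}$ resolves $\bigodot_{v\in A}I/I_{\{v\}}=N^A$. Its augmentation is the composition
\[
\bigodot_{v\in A}X^{\{v\}}\to\bigodot_{v\in A}X^A\to\bigodot_{v\in A}N^A=N^A .
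\]
A basis element of the middle complex is a tuple $(e_v)_{v\in A}$ with $A\subseteq\alpha(e_v)$ for all $v$. Its weight is at most
\[
|A|+\sum_{v\in A}\big(|\alpha(e_v)|-|A|-h(e_v)\big)\leq|A|+|A|(r-|A|).
\]
Now apply Lemma~\ref{factor}.
\end{proof}

To treat covers with $t\geq1$ elements we use points in $\mathbb P^t$. Let $R=K[y_0,\ldots,y_t]$, and let $p_B\in K^{t+1}$, $B\in\cB$, be finitely many vectors representing distinct points of $\mathbb P^t$. Let $\fp_B$ be the ideal of the point $p_B$, and let $G^{\fa}$ be a graded minimal free resolution of $\fa=\bigcap_B\fp_B$. Denote by $\delta_B$ the least degree of a form which does not vanish at $p_B$ but vanishes at all the other points. Evaluation of a complex at a vector $p$ is indicated by $(p)$. Part (i) of the next lemma is an analogue of Bollob\'as's inequality \cite{Bo}.

\begin{Lemma}\label{points}
{\rm(i)} $\sum_B\binom{\delta_B+t}{t}^{-1}\leq1$.

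{\rm(ii)} The space $H_{t-1}(G^{\fa}(p_B))$ has dimension one. There is a linear form $c_B$ on $G^{\fa}_{t-1}(p_B)$ which vanishes on the boundaries and on all basis elements of degree less than $\delta_B+t$, and which is nonzero on this homology.
\end{Lemma}
\begin{proof}
(i) For every graded ideal $\fb$ the ratio $\dim\fb_k/\dim R_k$ is nondecreasing in $k$. To see this, pass to an initial ideal, and count the pairs of monomials $(u,y_iu)$ with $u\in\fb_k$, each as often as $y_i$ occurs in $y_iu$. This gives $(k+t+1)\dim\fb_k\leq(k+1)\dim\fb_{k+1}$, as required.

Choose forms $f_B$ as in the definition of $\delta_B$. Let $\fb^{(k)}$ be generated by the $f_B$ with $\delta_B\leq k$, and put $\lambda_k=\dim\fb^{(k)}_k/\dim R_k$ and $\lambda_{-1}=0$. Evaluation at the points shows that the $f_B$ with $\delta_B=k$ are linearly independent modulo $\fb^{(k-1)}$. Therefore
\[
\lambda_k\geq\lambda_{k-1}+|\{B:\delta_B=k\}|\Big/\binom{k+t}{t}.
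\]
Since $\lambda_k\leq1$, the assertion follows.

(ii) Locally at $p_B$ the ideal $\fa$ equals $\fp_B$, which is generated by a regular sequence of length $t$. This gives the first statement. If $c_B$ does not exist, then some cycle which is not a boundary involves only basis elements of degree at most $\delta_B+t-1$. Write $R/\fp_B=K[y]$ with $y(p_B)=1$. Homogenizing the cycle with $y$, we get a nonzero element of degree $\delta_B+t-1$ in
\[
\Tor^R_{t-1}(\fa,R/\fp_B)\cong\Tor^R_t(R/\fa,R/\fp_B)\cong\big((\fa:\fp_B)/\fa\big)(-t).
\]
So $\fa:\fp_B$ contains a form of degree $\delta_B-1$ which is not in $\fa$. This form vanishes at the other points, and hence not at $p_B$. This contradicts the definition of $\delta_B$.
\end{proof}

We set
\[
\Lambda(r,t)=\max_{k\geq0}\binom{k+t}{t}(r+t-k),\qquad \kappa_t=\frac{t^t}{t!\,(t+1)^{t+1}}.
\]
For fixed $t$ one has $\Lambda(r,t)=\kappa_tr^{t+1}+O(r^t)$, as one sees by maximizing $k^t(r-k)/t!$.

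\begin{Proposition}\label{minimalcovers}
Let $\cZ$ be a $(t-1)$-stratum of $I$. Let $\cB$ be a nonempty family of $t$-element sets such that no proper subset of any $B\in\cB$ covers the members of $\cZ$. Then
\[
\reg(K[\cZ]\odot Q_{\cB})+|\cB|\leq\reg K[\cZ]+\Lambda(r,t).
\]
\end{Proposition}
\begin{proof}
We may assume that $K$ is infinite. Let $W=\bigcup_{B\in\cB}B$, and choose linear forms $\ell_w\in R$, $w\in W$, such that any $t+1$ or fewer of them are linearly independent. The ideals $\fp_B=(\ell_w:w\in B)$ define distinct points $p_B$, for which we use the notation of Lemma~\ref{points}. Define $\pi\colon S\to R$ by $\pi(x_w)=\ell_w$ for $w\in W$ and $\pi(x_v)=1$ otherwise.

Let $F'\subseteq F$ be the subcomplex spanned by the $e$ for which all members of $\cB$ cover $\alpha(e)$. Then $F'\otimes_SR$ is a graded complex in which $e$ has degree $|\alpha(e)\cap W|$. Its augmentation takes values in $\fa$. So it lifts to a map $\psi\colon F'\otimes_SR\to G^{\fa}$ which preserves degrees.

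Fix $B\in\cB$ and put $\xi_v=\pi(x_v)(p_B)$. Then $\xi_v=0$ if and only if $v\in B$. We first compute the homology of $(X^B)_U$ for $U\in\cZ$. Substituting the nonzero values $\xi_v$ for the variables outside $B$ is exact on multigraded modules. It turns $F|_U$ into a multigraded free resolution, over $K[x_w:w\in B]$, of the ideal generated by the $x_{E\cap B}$, where $E$ runs over the edges in $U$. This is the unit ideal if $B$ does not cover $U$. If $B$ covers $U$, it is $(x_w:w\in B)$, since no proper subset of $B$ covers $U$. The complex $F|_U(\xi)$ splits according to the sets $\alpha(e)\cap B$, and evaluation at $\xi$ identifies $(X^B)_U$ with the summand where $\alpha(e)\supseteq B$. Consequently:
\begin{enumerate}
\item[(a)] if $B$ does not cover $U$, then $(X^B)_U$ is exact;
\item[(b)] if $B$ covers $U$, then the only homology of $(X^B)_U$ is $H_{t-1}(F|_U(\xi))\cong K$.
\end{enumerate}

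Next we define $\varphi_B\colon X^B_{t-1}\to Q_{\cB}$ by
\[
\varphi_B(e)=\frac{c_B(\psi(e)(p_B))}{\prod_{v\in\alpha(e)\setminus B}\xi_v}\;x_{\alpha(e)}\quad\text{for } e\in F',
\]
and $\varphi_B(e)=0$ for the other basis elements. Suppose that $(Q_{\cB})_U\neq0$. Then $F|_U\subseteq F'$, and in degree $U$ the map $\varphi_B$ is, up to a nonzero scalar, the composition
\[
(X^B)_U\longrightarrow F|_U(\xi)\overset{\psi}{\longrightarrow}G^{\fa}(p_B)\overset{c_B}{\longrightarrow}K.
\]
In particular, $\varphi_B$ vanishes on boundaries. Let $\widetilde X^B$ be the complex $X^B$ with all homological degrees lowered by $t-1$. Then $\varphi_B\colon\widetilde X^B\to Q_{\cB}$ is a map of complexes.

If in addition $U\in\cZ$, then $\varphi_B$ is a quasi-isomorphism in degree $U$. Indeed, locally at $\xi$ the complex $F|_U$ resolves $(x_w:w\in B)$, and the $\ell_w$ with $w\in B$ form a regular sequence. So locally at $p_B$ the complexes $F|_U\otimes_SR$ and $G^{\fa}$ are free resolutions of the same ideal $\fp_B$, and $\psi$ lifts the identity. Hence $\psi$ induces an isomorphism $H_{t-1}(F|_U(\xi))\to H_{t-1}(G^{\fa}(p_B))$, and we conclude by (b) and Lemma~\ref{points}(ii).

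The basis elements with $|\alpha(e)\cap W|<\delta_B+t$ span a subcomplex of $\widetilde X^B$. By the choice of $c_B$, the map $\varphi_B$ vanishes on it. Let $Y^B$ be the quotient complex, and let $P$ be the minimal free resolution of $K[\cZ]$. We obtain maps
\[
P\odot\bigodot_{B\in\cB}\widetilde X^B\to P\odot\bigodot_{B\in\cB}Y^B\to K[\cZ]\odot Q_{\cB}.
\]
Their composition is a quasi-isomorphism. It suffices to check this in squarefree degrees $U$. If $U\notin\cZ$, or if some $B\in\cB$ does not cover $U$, then both sides are exact, in the second case by (a). Otherwise every factor is mapped quasi-isomorphically.

A basis element $e$ of $Y^B$ has homological degree $h(e)-t+1$, and
\[
|\alpha(e)\setminus W|-(h(e)-t+1)\leq r-\delta_B-1.
\]
So Lemma~\ref{factor} and the inequality $|W|\leq t|\cB|$ give
\[
\reg(K[\cZ]\odot Q_{\cB})+|\cB|\leq\reg K[\cZ]+\sum_{B\in\cB}(r+t-\delta_B).
\]
Each summand is at most $\Lambda(r,t)/\binom{\delta_B+t}{t}$. Lemma~\ref{points}(i) completes the proof.
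\end{proof}

For every family $\cP$ there is the Mayer--Vietoris sequence
\begin{equation}\label{MV}
0\to\bigcap_{B\in\cP}I_B\to S\to\bigoplus_{\cD\subseteq\cP,\ |\cD|=1}Q_{\cD}\to\bigoplus_{\cD\subseteq\cP,\ |\cD|=2}Q_{\cD}\to\cdots.
\end{equation}
It is exact, because in degree $U$ the part starting with $S$ is the augmented cochain complex of the simplex on the members of $\cP$ which cover $U$.

\begin{Theorem}\label{sharpstrata}
For $t\geq1$, every $t$-stratum $\cU$ of $I$ satisfies
\[
\reg K[\cU]\leq\Lambda(r,t)+\binom{r+t}{r}.
\]
For fixed $t$ the right-hand side is $\kappa_tr^{t+1}+O(r^t)$.
\end{Theorem}
\begin{proof}
Let $\cZ$ be the $(t-1)$-stratum containing $\cU$. Consider the $t$-element sets of which no proper subset covers the members of $\cZ$. Let $\cC$ consist of those which cover the members of $\cU$, and $\cP$ of the remaining ones. Every other $t$-element set covers all members of $\cZ$. Hence
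\[
K[\cU]=K[\cZ]\odot Q_{\cC}\odot\bigcap_{B\in\cP}I_B.
\]
Apply $K[\cZ]\odot Q_{\cC}\odot-$ to \eqref{MV}. By \eqref{right} and Proposition~\ref{minimalcovers},
\[
\reg K[\cU]\leq\max_{\cD\subseteq\cP}\{\reg(K[\cZ]\odot Q_{\cC\cup\cD})+|\cD|\}\leq\reg K[\cZ]+\Lambda(r,t).
\]
Finally, $\reg K[\cZ]<\binom{r+t}{r}$ by Theorem~\ref{strata}.
\end{proof}

\section{The regularity of products and powers}
We now return to arbitrary monomial ideals. The link between products and strata is an exchange argument, which is familiar from the theory of representative families \cite{M}.

\begin{Theorem}\label{upper}
Let $I_1,\ldots,I_s$ be nonzero proper monomial ideals with $\reg I_j\leq r_j$, and let $q=r_1+\cdots+r_s$. Then
\[
\reg(I_1\cdots I_s)\leq\sum_{j=1}^s\left(\binom{q+1}{r_j}-1\right).
\]
Moreover, if $I$ is a nonzero proper monomial ideal with $\reg I\leq r$, then
\[
\reg I^s\leq\binom{rs+1}{r}-1\quad\text{for all } s\geq1.
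\]
\end{Theorem}
\begin{proof}
By Proposition~\ref{reduction} it suffices to bound the regularity of $L=(I_1\cdots I_s)^{\sq}$ for squarefree ideals $I_j$. We have $x_U\in L$ if and only if $U$ contains pairwise disjoint sets $E_1,\ldots,E_s$, where $E_j$ is an edge of $I_j$.

Put $t_j=q-r_j$. Suppose that $x_U\in L$, and that $U$ and $U'$ lie in the same $t_j$-stratum of $I_j$ for every $j$. We move $E_1,\ldots,E_s$ into $U'$ one at a time. At step $j$, let $B$ be the union of the current sets other than $E_j$. Then $|B|\leq t_j$, and $B$ misses $E_j\subseteq U$. So $B$ does not cover $U$ with respect to $I_j$, and hence it does not cover $U'$. We may therefore replace $E_j$ by an edge of $I_j$ in $U'\setminus B$. It follows that $x_{U'}\in L$.

Thus $\{U:x_U\in L\}$ is a disjoint union of families $\cU_1\cap\cdots\cap\cU_s$, where $\cU_j$ is a $t_j$-stratum of $I_j$. List these families in increasing order of the total number of covers $\sum_j|\cC_{t_j}(U)|$, the $j$-th term being taken with respect to $I_j$. The union of every initial segment is closed upwards. So $L$ has a filtration with quotients $K[\cU_1\cap\cdots\cap\cU_s]$, and by \eqref{additive}
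\begin{equation}\label{sumstrata}
\reg L\leq\sum_{j=1}^s\max\{\reg K[\cU]:\ \cU\text{ is a $t_j$-stratum of }I_j\}.
\end{equation}
Theorem~\ref{strata} now gives the first bound. If all $I_j$ are equal and all $r_j=r$, then each quotient is the module of a single $r(s-1)$-stratum. This gives the second bound.
\end{proof}

For the lower bounds we complete a classical critical hypergraph, see \cite{EG,T}, to an ideal with linear quotients. A related use of such hypergraphs appears in \cite{MO}. Let $0\leq k<a$, and let $W$ be a set with $|W|>k$. For each $k$-element set $E\subseteq W$, let $u_E$ be a product of $a-k$ new variables, with different variables for different sets $E$. In the ring of all these variables and the $x_w$, $w\in W$, put
\[
I(W,k,a)=L+(x_Eu_E:\ E\subseteq W,\ |E|=k).
\]
Here $L$ is generated by the squarefree monomials of degree $a$ which involve at least $k+1$ of the variables $x_w$.

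\begin{Proposition}\label{examples}
The ideal $I=I(W,k,a)$ has linear quotients, and so $\reg I=a$. Furthermore:
\begin{enumerate}
\item[(i)] If $|W|=k+b$ and $J=(x_B:B\subseteq W,\ |B|=b)$, then $\reg J=b$ and
\[
\reg IJ\geq\binom{k+b}{b}(a-k-1)+k+b+1.
\]
\item[(ii)] If $k=a-1\geq1$ and $|W|=2k$, then $\reg I^2\geq\binom{2a-3}{a-1}+2a-1$.
\end{enumerate}
\end{Proposition}
\begin{proof}
The ideals $L$ and $J$ are squarefree strongly stable if the variables $x_w$ come first, so they have linear quotients. Add the generators $x_Eu_E$ to $L$ in any order. Every generator preceding $x_Eu_E$ involves some $x_w$ with $w\in W\setminus E$. Conversely, $x_wx_Eu_E\in L$ for each such $w$. So the colon ideal is $(x_w:w\in W\setminus E)$, as desired.

Counting the variables $x_w$ in a squarefree product of two generators, we find in case (i) that $(IJ)^{\sq}=x_W\cdot(u_E:|E|=k)$. In case (ii) we find that $(I^2)^{\sq}=x_W\cdot(u_Eu_{W\setminus E}:|E|=k)$. The first ideal is $x_W$ times a complete intersection of $\binom{k+b}{b}$ monomials of degree $a-k$. The second is $x_W$ times a complete intersection of $\frac12\binom{2k}{k}=\binom{2a-3}{a-1}$ quadrics. A complete intersection of $n$ forms of degree $d$ has regularity $n(d-1)+1$, and passing to the squarefree part does not increase regularity.
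\end{proof}

\begin{Theorem}\label{main}
Over every field the following statements hold.
\begin{enumerate}
\item[(i)] For $a\geq b\geq1$ one has $\frac16\binom{a+b-1}{b+1}<\rho(a,b)<\binom{a+b+2}{b+1}$. If $a\geq2$, the quotient of the two binomial coefficients is at most $20$.
\item[(ii)] For fixed $b$ one has $\rho(a,b)=\kappa_b\,a^{b+1}+O(a^b)$.
\item[(iii)] $\rho(a,1)=\lfloor(a+1)^2/4\rfloor+1$.
\item[(iv)] For $r\geq2$, the maximum of $\reg I^2$ over all monomial ideals with $\reg I\leq r$ lies between $\binom{2r-3}{r-1}$ and $\binom{2r+1}{r}<16\binom{2r-3}{r-1}$.
\end{enumerate}
All lower bounds are given by squarefree ideals with linear quotients.
\end{Theorem}
\begin{proof}
(i) The upper bound is Theorem~\ref{upper}, because $\binom{a+b+1}{a}+\binom{a+b+1}{b}=\binom{a+b+2}{b+1}$. The lower bound is trivial for $a=1$. For $a\geq2$ let $j=\lceil(a-1)/(b+1)\rceil$ and $k=a-1-j$. Then $k+1>(j-1)b$, and hence
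\[
\binom{k+b}{b}\Big/\binom{a+b-2}{b}=\prod_{l=k+1}^{a-2}\frac{l}{l+b}\geq\Big(1-\frac1j\Big)^{j-1}>\frac13,
\]
where for $j=1$ the product and the power are $1$. Also $(a+b-1)/(b+1)\leq j+1\leq2j$. So Proposition~\ref{examples}(i) gives
\[
\rho(a,b)>j\binom{k+b}{b}>\frac j3\binom{a+b-2}{b}\geq\frac16\binom{a+b-1}{b+1}.
\]
The quotient of the two binomial coefficients is
\[
\frac{(a+b+2)(a+b+1)(a+b)}{(a+1)a(a-1)}\leq\frac{4(2a+1)}{a-1}\leq20.
\]

(ii) In \eqref{sumstrata}, bound the $b$-strata of the first ideal by Theorem~\ref{sharpstrata} and the $a$-strata of the second by Theorem~\ref{strata}. The latter contribute $O(a^b)$. For the lower bound take $k=\lfloor ab/(b+1)\rfloor$ in Proposition~\ref{examples}(i).

(iii) Proposition~\ref{examples}(i) gives $\rho(a,1)\geq(k+1)(a-k)+1$ for $0\leq k<a$, and the maximum of these numbers is the asserted value. For the converse, by Proposition~\ref{reduction} we only have to consider $L=(IJ)^{\sq}$, where $I$ is squarefree with $\reg I\leq a$ and $J=(x_w:w\in W)$.

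The module $I/L$ is nonzero in degree $U$ exactly when $U$ contains an edge and each single element of $U\cap W$ covers $U$. Sort these sets by $A=U\cap W$, in decreasing order of $|A|$. This gives a filtration of $I/L$ with quotients
\[
N^A\odot S/(x_w:w\in W\setminus A),\qquad\text{where } N^{\emptyset}=I.
\]
The second factor has regularity $0$. By \eqref{additive} and Proposition~\ref{vertices} we get $\reg I/L\leq\lfloor(a+1)^2/4\rfloor$. Since $\reg L\leq\max\{\reg I,\ \reg I/L+1\}$, the assertion follows.

(iv) Combine Theorem~\ref{upper} and Proposition~\ref{examples}(ii). The two binomial coefficients are one half of $\binom{2r-2}{r-1}$ and of $\binom{2r+2}{r+1}$, and consecutive central binomial coefficients have quotient less than $4$.
\end{proof}

We turn to tolerance complexes. A simplicial complex $\Delta$ on $V$ is \emph{$d$-Leray} if all its induced subcomplexes have vanishing reduced homology over $K$ in dimensions $\geq d$. By Hochster's formula this means that its Stanley--Reisner ideal has regularity at most $d+1$. The faces of the \emph{tolerance complex} $\cT_t(\Delta)$ are the unions of a face of $\Delta$ and a set of at most $t$ vertices.

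Let $\eta(r,s)$ be the largest number of vertices of an $r$-uniform hypergraph without isolated vertices whose covering number is $s$ and drops when any edge is deleted. Erd\H{o}s and Gallai \cite{EG} proved that $\eta(r,2)=\lfloor(r+2)^2/4\rfloor$. Kim and Lew \cite{KL} conjectured that $\cT_t(\Delta)$ is $(\eta(d+1,t+1)-1)$-Leray whenever $\Delta$ is $d$-Leray.

\begin{Corollary}\label{tolerance}
Let $\Delta$ be $d$-Leray, where $d\geq1$.
\begin{enumerate}
\item[(i)] $\cT_1(\Delta)$ is $(\eta(d+1,2)-1)$-Leray.
\item[(ii)] For every $t\geq1$ there is a constant $\gamma$, depending only on $t$, such that $\cT_t(\Delta)$ is $\lfloor(1+\gamma/d)\,\eta(d+1,t+1)\rfloor$-Leray.
\end{enumerate}
\end{Corollary}
\begin{proof}
Let $I$ be the Stanley--Reisner ideal of $\Delta$ and put $r=d+1$. The Stanley--Reisner ideal of $\cT_t(\Delta)$ is $T=\bigcap_{|B|\leq t}I_B$. We may assume that $T\neq0$.

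(i) Apply $I\odot-$ to \eqref{MV}, with $\cP$ the family of all one-element sets. We get a right resolution of $T$ whose terms are $I$ and the sums of the modules $N^A$ with $|A|=1,2,\ldots$. By \eqref{right} and Proposition~\ref{vertices},
\[
\reg T\leq\max_k k(r+2-k)=\eta(r,2).
\]

(ii) The ideal $T$ is the module of the $t$-stratum on which $\cC_t$ is empty. So $\reg T\leq\kappa_tr^{t+1}+O(r^t)$ by Theorem~\ref{sharpstrata}. It remains to show that $\eta(r,t+1)\geq\kappa_tr^{t+1}-O(r^t)$.

Take $1\leq k<r$ and $|W|=k+t$, and consider the hypergraph formed by the supports of the generators $x_Eu_E$ of $I(W,k,r)$. A set with $t-i$ vertices in $W$ misses at least $i+1$ of the sets $E$, and so it needs $i+1$ further vertices to be a cover. Thus there is no cover with $t$ vertices. On the other hand, $W\setminus E$ meets all edges except the one belonging to $E$. Hence $\eta(r,t+1)\geq\binom{k+t}{t}(r-k)$, and we choose $k=\lfloor rt/(t+1)\rfloor$.
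\end{proof}

The ideals of Proposition~\ref{examples}(ii) go beyond the examples of Terai and Sturmfels already in degree $3$. Let $I$ be generated by the four monomials $x_ix_jx_k$ and the six monomials $x_ix_jy_{ij}$, with distinct indices in $\{1,2,3,4\}$ and $y_{ij}=y_{ji}$. Then $I$ has linear quotients, and
\[
(I^2)^{\sq}=x_1x_2x_3x_4\,(y_{12}y_{34},\ y_{13}y_{24},\ y_{14}y_{23}),
\]
so that $\reg I^2\geq8$. In degree $10$ the same construction gives an ideal with linear resolution whose square has regularity at least $24329$.

\begin{thebibliography}{99}
\bibitem{BN} A.~Banerjee and E.~Nevo, Regularity of edge ideals via suspension, Algebr. Comb. 6 (2023).
\bibitem{BH} S.~Bayati and J.~Herzog, Expansions of monomial ideals and multigraded modules, Rocky Mountain J. Math. 44 (2014). Numbering refers to the arXiv version of May 2012.
\bibitem{Bo} B.~Bollob\'as, On generalized graphs, Acta Math. Acad. Sci. Hungar. 16 (1965), 447--452.
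\bibitem{CH} A.~Conca and J.~Herzog, Castelnuovo--Mumford regularity of products of ideals, Collect. Math. 54 (2003), 137--152.
\bibitem{EG} P.~Erd\H{o}s and T.~Gallai, On the minimal number of vertices representing the edges of a graph, Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl. 6 (1961), 181--203.
\bibitem{FWF} Y.~Fang, X.~Wang and T.~Feng, A note on the maximum size of the ground set of skew Bollob\'as systems, Discrete Math. 348 (2025), 114650.
\bibitem{F} P.~Frankl, An extremal problem for two families of sets, European J. Combin. 3 (1982), 125--127.
\bibitem{H} J.~Herzog, A generalization of the Taylor complex construction, Comm. Algebra 35 (2007), 1747--1756.
\bibitem{HHZ} J.~Herzog, T.~Hibi and X.~Zheng, Dirac's theorem on chordal graphs and Alexander duality, European J. Combin. 25 (2004), 949--960.
\bibitem{HHT} J.~Herzog, L.~T.~Hoa and N.~V.~Trung, Asymptotic linear bounds for the Castelnuovo--Mumford regularity, Trans. Amer. Math. Soc. 354 (2002), 1793--1809.
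\bibitem{Ka} G.~Kalai, Intersection patterns of convex sets, Israel J. Math. 48 (1984), 161--174.
\bibitem{KM} G.~Kalai and R.~Meshulam, Intersections of Leray complexes and regularity of monomial ideals, J. Combin. Theory Ser. A 113 (2006), 1586--1592.
\bibitem{KL} M.~Kim and A.~Lew, Leray numbers of tolerance complexes, Combinatorica 43 (2023); arXiv:2109.03030.
\bibitem{M} B.~Monien, How to find long paths efficiently, Ann. Discrete Math. 25 (1985), 239--254.
\bibitem{MO} L.~Montejano and D.~Oliveros, Tolerance in Helly-type theorems, Discrete Comput. Geom. 45 (2011), 348--357.
\bibitem{Se} S.~Selvaraja, Tolerance complexes of chordal graphs and squarefree symbolic powers, arXiv:2611.14384.
\bibitem{SS} K.~E.~Smith and I.~Swanson, Linear bounds on growth of associated primes, Comm. Algebra 25 (1997); arXiv:math/0209309.
\bibitem{St} B.~Sturmfels, Four counterexamples in combinatorial algebraic geometry, J. Algebra 230 (2000), 282--294.
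\bibitem{T} Zs.~Tuza, Critical hypergraphs and intersecting set-pair systems, J. Combin. Theory Ser. B 39 (1985), 134--145.
\end{thebibliography}

\end{document}
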